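\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Hil}{\mathcal H}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\LARGE\bf On the type and the growth of random\\[4pt] surfaces spread over the sphere}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

A unimodular random simply connected surface glued from half-planes is
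parabolic exactly when its mean excess vanishes, wherever its branch
values lie on the real line. In particular, all stationary random
surfaces with a square grid net are parabolic. If the critical values
have finite range of dependence, or satisfy a sharp logarithmic moment
condition, the associated meromorphic function almost surely satisfies
$$T(r,f)\sim c\,r^2 .$$
This proves a conjecture of Iofin. We also disprove his conjecture that
the cross ratios of the cells determine the type.

\medskip
{\it 2020 Mathematics Subject Classification: 30F20, 30D35, 30C62, 60D05}

\section{Introduction and statement of results}

By the uniformization theorem, an open simply connected Riemann surface
$X$ is conformally equivalent to the plane $\C$ (parabolic type) or to
the unit disk $\D$ (hyperbolic type). If $X$ is spread over the sphere
by a holomorphic map $p$, one would like to read off the type from the
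branching of $p$. Nevanlinna \cite[Chapter~XII]{nevanlinna} asked whether
$X$ is parabolic when the mean excess is zero and hyperbolic when it is
negative. Teichm\"uller \cite{teich} refuted the first half, and
Benjamini, Merenkov and Schramm \cite{bms} the second. Vinberg
\cite{vinberg} asked about the type of surfaces whose net
$p^{-1}(\R\cup\{\infty\})$ is a square grid, as it is for a real
$\wp$-function. Even these can be hyperbolic, by an example of Geyer and
Merenkov~\cite{gm}.

Recently Iofin \cite{iofin} studied Vinberg's question for random
surfaces. For a random deformation of the $\wp$-function he proved that
the surface is almost surely parabolic, and that the associated
meromorphic function has order at least $2$ and lower order at most $2$.
He conjectured that the order equals $2$. He also stated a conjecture on
cross ratios, intended as a step towards parabolicity for more general
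random surfaces with a square grid net. We settle both conjectures and
determine the type of a much larger class of random surfaces.

A {\it cell} is a copy of the closed upper or lower half of the Riemann
sphere with finitely many (at least two) marked points on the equator
$\widehat\R=\R\cup\{\infty\}$. These points are its {\it corners}, the
arcs between them are its {\it sides}, and $\deg c$ is the number of
sides of the cell $c$. Take infinitely many cells and glue each side, by
the identity, to an equal side of a cell of the opposite kind. Turning
around a corner $v$, we may return after $2m(v)$ cells. Then $v$ becomes
a point at which the projection $p$ has local degree $m(v)$. Otherwise we
delete $v$ and put $m(v)=\infty$; this is a logarithmic singularity. If
the resulting Riemann surface $X$ is connected and simply connected, we
call it a {\it net surface}. The {\it excess} of a cell is
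$$\exc(c):=2-\sum_{v\text{ corner of }c}\Bigl(1-\frac1{m(v)}\Bigr).$$

A random net surface $X$ with a distinguished cell $o$ is {\it
unimodular} (see \cite{al}) if it satisfies the mass transport principle
$$\E\sum_c M(X,o,c)=\E\sum_c M(X,c,o)$$
for every measurable $M\ge0$ which is invariant under isomorphisms of the
gluing data. It is {\it ergodic} if every event which does not depend on
the choice of $o$ has probability $0$ or $1$. For such surfaces
Nevanlinna's criterion is correct.

\begin{thm}\label{type}
Let $(X,o)$ be an ergodic unimodular random net surface with
$\E\deg o<\infty$. Then $\E\exc(o)\le0$. Almost surely, $X$ is parabolic
if $\E\exc(o)=0$ and hyperbolic if $\E\exc(o)<0$.
\end{thm}

The inequality, and the analogous dichotomy for surfaces glued from
regular Euclidean polygons, are due to Angel, Hutchcroft, Nachmias and
Ray \cite{ahnr}; see also \cite{bs,gr}. There the graph determines the
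conformal structure. In Theorem~\ref{type} the corners may lie anywhere
on $\widehat\R$, and nothing restricts how badly the cells degenerate.

Now colour the unit squares of $\Z^2$ like a checkerboard, with $[0,1]^2$
white. A {\it labeling} is a map $a:\Z^2\to\widehat\R$ such that the four
labels of each square are distinct and, read counterclockwise, are in
positive cyclic order for white squares and in negative cyclic order for
black ones. Replacing the white squares by upper cells and the black ones
by lower cells, with the labels as corners, we obtain a net surface
$X(a)$. These are the surfaces in Vinberg's question. A random labeling
is {\it stationary} if its law is invariant under a lattice
$\Lambda\subseteq\Z^2$ of colour-preserving translations.

\begin{cor}\label{grid}
If $a$ is a stationary random labeling, then $X(a)$ is almost surely
parabolic.
\end{cor}

\begin{proof}
By the ergodic decomposition we may suppose that $a$ is ergodic. Choose
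$o$ uniformly among representatives of the squares modulo $\Lambda$. Then
$(X(a),o)$ is unimodular and ergodic. Each cell has four corners with
$m=2$, so its excess is $0$, and Theorem~\ref{type} applies.
\end{proof}

On a parabolic surface, $p$ becomes a meromorphic function $f$ in $\C$,
unique up to an affine change of variable. As usual, $T(r,f)$ is its
characteristic and $n(r,b)$ the number of its $b$-points in $|w|\le r$.
We write $|e|$ for the spherical length of the side corresponding to an
edge $e$. A random field has {\it finite range} if there is an $R$ such
that its restrictions to any two sets at distance greater than $R$ are
independent. A stationary field of finite range is ergodic.

\begin{thm}\label{growth}
Let $a$ be a stationary ergodic random labeling. Suppose that
\begin{itemize}
\item[(a)] $a$ has finite range, or
\item[(b)] $\E\log^+\frac1{|e|}<\infty$ for every edge $e$.
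\end{itemize}
Then almost surely there is a $c\in(0,\infty)$ such that
$$T(r,f)\sim c\,r^2\qquad\text{and}\qquad n(r,b)\sim 2c\,r^2
\qquad(r\to\infty),$$
uniformly for $b$ on the sphere. In particular, $f$ has order $2$ and no
deficient values.
\end{thm}

Case (a) rests on a result about the Beltrami equation.

\begin{thm}\label{beltrami}
Let $\mu$ be a random Beltrami coefficient on $\C$ whose law is invariant
and ergodic under a lattice with period parallelogram $Q$, and let
$K=\frac{1+|\mu|}{1-|\mu|}$ be almost surely locally bounded. Suppose
that $\mu$ has finite range, or that $\E\int_QK<\infty$. Then there is a
deterministic $\R$-linear map $L$ with $\det L>0$ such that, almost
surely, $\mu$ is the coefficient of a locally quasiconformal
homeomorphism $\Phi$ of $\C$ onto $\C$ with
\begin{equation}\label{linear}
\Phi(z)=Lz+o(|z|)\qquad(z\to\infty).
\end{equation}
\end{thm}

Approximate linearity was proved by Astala, Rohde, Saksman and Tao
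\cite{arst} for bounded $K$. It was proved in probability by Ivrii and
Markovi\'c \cite{im} and by Iofin \cite[Theorem~2]{iofin} for
coefficients which are independent on the tiles of a periodic partition.
Such coefficients have finite range. Thus Theorem~\ref{beltrami}, with
the counting argument in the proof of Theorem~\ref{growth}, proves
\cite[Conjecture~2]{iofin}, the conjecture on the order.

The moment in (b) cannot be lowered. Given numbers $\ell_{k,j}\ge1$ for
odd $k$ and $j\in\Z$, one checks directly that
\begin{equation}\label{family}
a(k,j):=\begin{cases}(-1)^j&\text{for even }k,\\
(-1)^j\exp(\ell_{k,j})&\text{for odd }k\end{cases}
\end{equation}
is a labeling. If $\ell_{k,j}=\ell_k$, where the $\ell_k$ are independent
and identically distributed, then $a$ is stationary and ergodic for
$2\Z^2$, and (b) means that $\E\ell_1<\infty$.

\begin{prop}\label{sharp}
For this random labeling, $\E\ell_1=\infty$ implies $T(r,f)=o(r^2)$
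almost surely. If $\Prob(\ell_1>x)=x^{-\kappa}$ for $x\ge1$, where
$0<\kappa<1$, then $f$ almost surely has order at most $1+\kappa$.
\end{prop}

Finally, \cite[Conjecture~1]{iofin} would imply that the type of $X(a)$
depends only on the cross ratios of the labels of the individual squares.
This is false.

\begin{thm}\label{cross}
There are labelings $a_0$ and $a_1$, with the same cross ratio on every
square, such that $X(a_0)$ is hyperbolic and $X(a_1)$ is parabolic.
\end{thm}

Below, $D(g)$ is the Dirichlet integral of $g$ and $D_c(g)$ is its part
over the cell $c$. The letter $C$ denotes constants which may change from
line to line.

\section{The Parabolic Case of Theorem \ref{type}}

The {\it centre} $z_c$ of a cell $c$ is its point over $i$ or $-i$.
Joining the centres across the sides gives the Speiser graph $G$ of $X$.
It is a locally finite bipartite graph, properly embedded in $X$. Its
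faces correspond to the corners, and the face of $v$ has degree $2m(v)$.
We use the following known facts.

\begin{lem}\label{forest}
Let $(G,o)$ be an infinite, connected, locally finite unimodular random
graph, and let $T$ be its wired uniform spanning forest.
\begin{itemize}
\item[(i)] We have $\E\deg_To=2$, and almost surely each component of $T$
has at most two ends {\rm\cite[Proposition~7.1 and Theorem~6.2]{al}}.
\item[(ii)] If $G$ is recurrent, then $T$ is almost surely connected
{\rm\cite{blps}}.
\item[(iii)] Let $(G,o)$ be an ergodic unimodular planar map, possibly
with infinite faces, such that $\E\deg o<\infty$. Then the average
curvature $\pi\,\E\bigl(2-\sum_F(1-2/\deg F)\bigr)$, where $F$ runs
through the faces at $o$, is non-positive. If it vanishes, then $T$ is
almost surely connected {\rm\cite[Theorem~1]{ahnr}}.
\end{itemize}
\end{lem}

For a Speiser graph the average curvature is $\pi\,\E\exc(o)$, so (iii)
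gives the inequality in Theorem~\ref{type}. The law of $T$ is defined
without reference to $o$. Hence the mass transport principle remains
valid when $T$ and independent marks on the edges are added to the data.

The next lemma takes the place of an assumption of bounded geometry.

\begin{lem}\label{dense}
Let $X$ be a hyperbolic net surface, identified with $\D$. Then the
centres accumulate at every point of $\partial\D$.
\end{lem}

\begin{proof}
Suppose that an open disk $U$ around a point of $\partial\D$ contains no
centre. Then $g:=(p-i)/(p+i)$ is holomorphic and zero-free in $U\cap\D$.
The interior of each cell $c$ is mapped conformally onto $\D$ by $g$ or
by $1/g$, and $z_c$ goes to $0$. The Schwarz--Pick lemma for the inverse
map gives
$$\Bigl|\frac{z-z_c}{1-\overline{z_c}z}\Bigr|
\le\min\Bigl(|g(z)|,\frac1{|g(z)|}\Bigr)\qquad(z\in c).$$
When $z$ approaches a point of $U\cap\partial\D$, the left side tends to
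$1$, uniformly for $z_c\notin U$. Therefore $|g(z)|\to1$, and $g$ extends
by reflection across $U\cap\partial\D$.

Near a point of this arc with $g'\ne0$, the set $\{|g|=1\}$ coincides
with $\partial\D$. So a one-sided neighbourhood of some subarc $I$ lies
in the interior of a single cell $c$. Choose $\zeta\in I$ such that
$p(\zeta)$ is not a corner of $c$. As $z\to\zeta$, the value $p(z)$ tends
to an interior point of a side of $c$. Thus $z$ converges to a point of
$X$, which is absurd.
\end{proof}

A convex polygon with $k$ vertices in the hyperbolic plane of curvature
$-1$ has area less than $\pi k$. We use this much as Benjamini and Eldan
\cite{be} use volumes of convex hulls to obtain isoperimetric
inequalities.

\begin{proof}[Proof of Theorem \ref{type} for $\E\exc(o)=0$]
Suppose the assertion is false. By ergodicity $X$ is almost surely
hyperbolic, and we give it its hyperbolic metric.\footnote{This metric is
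the limit of the hyperbolic metrics of an exhaustion by interiors of
finite unions of cells. So it depends measurably on the gluing data, and
so does the type.} Let $r(c)$ be the minimum of $1$ and half the distance
from $z_c$ to the nearest other centre. The centres do not accumulate in
$X$, so $r(c)>0$. The open balls $B(z_c,r(c))$ are disjoint and have area
at least $\pi r(c)^2$.

By Lemma~\ref{forest}, $T$ is a spanning tree of $G$ with at most two
ends. Give its edges independent uniform marks in $(0,1)$ and delete
those with mark less than $1/n$. Let $S_n(c)$ be the remaining component
of $c$. At most two infinite rays of $T$ start at $c$, and almost surely
both are cut. Hence $S_n(c)$ is finite. As $n\to\infty$, it increases to
the set of all cells.

Call $c$ {\it $n$-inner} if $B(z_c,1)$ lies in the hyperbolic convex hull
of the centres of $S_n(c)$. By Lemma~\ref{dense}, this ball lies in the
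convex hull of finitely many centres: in the Klein model, take centres
close to the vertices of an inscribed regular polygon with many sides.
Therefore
\begin{equation}\label{inner}
\Prob(o\text{ is not $n$-inner})\to0\qquad(n\to\infty).
\end{equation}
The centre of an $n$-inner cell is not a vertex of the hull. Comparing
areas, we find for each component $S$ that
$$\sum_{c\in S,\ c\text{ $n$-inner}}r(c)^2
\le\#\{c\in S:c\text{ is not $n$-inner}\}.$$
By the mass transport principle, a non-negative function of $o$ has the
same expectation as its average over $S_n(o)$. Dividing by $\#S$, we get
$$\E\bigl(r(o)^2\,\mathbf 1_{\{o\text{ is $n$-inner}\}}\bigr)
\le\Prob(o\text{ is not $n$-inner}).$$
With \eqref{inner} this yields $\E\,r(o)^2=0$, contradicting $r(o)>0$.
\end{proof}

\section{The Hyperbolic Case of Theorem \ref{type}}

Let $G_\varepsilon$ be the spanning subgraph of $G$ formed by the edges
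which cross sides of spherical length at least $\varepsilon$. Its degrees
are at most $C/\varepsilon$.

\begin{lem}\label{recurrent}
If $X$ is parabolic, then every component of $G_\varepsilon$ is
recurrent.
\end{lem}

\begin{proof}
Let $\chi$ be smooth with compact support in $X$, and let $\chi_c$ be its
mean over $c$ with respect to spherical area. The function
$c\mapsto\chi_c$ has finite support. The trace and Poincar\'e
inequalities on a hemisphere give
$\int_{\partial c}|\chi-\chi_c|^2\,ds\le C\,D_c(\chi)$. Integrating over
a common side, we obtain
$$\varepsilon\,|\chi_c-\chi_{c'}|^2\le C\bigl(D_c(\chi)+D_{c'}(\chi)\bigr)$$
for each edge $cc'$ of $G_\varepsilon$. So $c\mapsto\chi_c$ has energy at
most $C\varepsilon^{-2}D(\chi)$ on $G_\varepsilon$. On $\C$ there is a
sequence of such functions with $0\le\chi\le1$, $\chi\to1$ pointwise and
$D(\chi)\to0$. It gives finitely supported functions on $G_\varepsilon$
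which tend to $1$ and whose energy tends to $0$. This is equivalent to
recurrence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type} for $\E\exc(o)<0$]
By ergodicity it suffices to show that $\E\exc(o)\ge0$ if $X$ is almost
surely parabolic. We use the duality between spanning trees and faces,
as in \cite{ahnr}. Independently, choose a uniform spanning tree in each
finite component of $G_\varepsilon$ and a wired uniform spanning forest
in each infinite one. Let $T$ be their union. By Lemmas~\ref{recurrent}
and~\ref{forest}(ii), $T$ contains a spanning tree of each component. The
component of $o$ is unimodular, also when conditioned to be finite or
infinite. A finite tree has average degree less than $2$, so
Lemma~\ref{forest}(i) gives
\begin{equation}\label{degree}
\E\deg_To\le2.
\end{equation}

Each edge $e$ of $G_\varepsilon\setminus T$ closes a unique cycle
$\Gamma_e$ in $T\cup\{e\}$. Let $F(e)$ be the face of $G$ adjacent to $e$
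inside this Jordan curve. It is relatively compact, so it has finite
degree.

We claim that $e\mapsto F(e)$ is injective. Suppose that $F(e)=F(e')$
with $e\ne e'$. Then the open edge $e'$ lies inside $\Gamma_e$. The path
$\Gamma_{e'}\setminus e'$ cannot enter the exterior of $\Gamma_e$, since
such an excursion and a part of $\Gamma_e\setminus e$ would form a cycle
in $T$. So the interior of $\Gamma_{e'}$ is contained in that of
$\Gamma_e$. By symmetry $e$ lies inside $\Gamma_{e'}$, hence inside
$\Gamma_e$, which is impossible.

Let each endpoint of $e$ send mass $\frac12$, divided equally among the
vertices of $F(e)$. By injectivity a cell receives at most $1/(2m(v))$
through each of its corners $v$. The mass transport principle gives
$$\E\bigl(\deg_{G_\varepsilon}o-\deg_To\bigr)
\le\E\sum_{v\text{ corner of }o}\frac1{m(v)}.$$
Insert \eqref{degree} and let $\varepsilon\to0$. By monotone convergence,
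$\E\exc(o)\ge0$.
\end{proof}

\section{Proof of Theorems \ref{growth} and \ref{beltrami}}

Let a lattice $\Lambda$ act ergodically on the probability space by
measure preserving maps $\theta_v$. A random function or form $g$ is {\it
stationary} if $g(\theta_v\omega,z)=g(\omega,z+v)$ for $v\in\Lambda$. We
identify $2$-forms with their densities and put
$\langle g\rangle:=\frac1{|Q|}\E\int_Qg$. If $g$ is stationary and
$\langle|g|\rangle<\infty$, the ergodic theorem shows that almost surely
\begin{equation}\label{ergodic}
g(tz)\,dx\,dy\to\langle g\rangle\,dx\,dy\quad\text{vaguely as }t\to\infty.
\end{equation}

Let $\mu$ be stationary, with $K$ almost surely locally bounded. Let $*$
be the Hodge star of the conformal structure defined by $\mu$, and write
$\alpha\wedge*\alpha=|\alpha|_\mu^2\,dx\wedge dy$ for a real $1$-form
$\alpha$. Then
$$K^{-1}|\alpha|^2\le|\alpha|_\mu^2\le K|\alpha|^2,\qquad
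|\alpha\wedge\beta|\le|\alpha|_\mu|\beta|_\mu.$$
The stationary real $1$-forms with
$\|\alpha\|^2:=\langle|\alpha|_\mu^2\rangle<\infty$ form a Hilbert space
$\Hil$, on which $*$ is an isometry. The forms $dx$ and $dy$ need not
belong to $\Hil$. It is enough to have substitutes for them.

\begin{lem}\label{chart}
Suppose that there is a random continuous map $u=\xi+i\eta:\C\to\C$ in
$W^{1,2}_{\rm loc}$ such that $u(z)-z$ is stationary,
$\E\sup_Q|u|^2<\infty$, and $d\xi,d\eta\in\Hil$. Then the conclusion of
Theorem~\ref{beltrami} holds.
\end{lem}

We construct $\Phi$ by the orthogonal projection customary in
homogenization \cite{jko}. Its uniform control comes from the following
form of the length--area principle. For a related use of the planar
maximum principle under first moment conditions, see \cite{biskup}.

\begin{lem}\label{osc}
Let $F,\chi\in W^{1,2}_{\rm loc}(\C)$ be real and continuous. Suppose that
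$F$ satisfies the maximum and minimum principles, and that $\chi$ has
compact support and equals $1$ near a closed disk $B$. Then
$\osc_BF\le\int|dF\wedge d\chi|$.
\end{lem}

\begin{proof}
Let $F^\delta$ and $\chi^\delta$ be mollifications. For small $\delta$
and each regular value $s\in(0,1)$, the set $\{\chi^\delta=s\}$ contains
a Jordan curve $\Gamma_s$ surrounding $B$. Hence
$$\osc_BF\le\osc_{\Gamma_s}F\le\int_{\Gamma_s}|dF^\delta|+o(1)
\qquad(\delta\to0),$$
uniformly in $s$. Integration over $s$ and the coarea formula give
$\osc_BF\le\int|dF^\delta\wedge d\chi^\delta|+o(1)$. Now let
$\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{chart}]
For any function $F$ put $F_t(z):=F(tz)/t$. The second moment of
$\sup_Q|u|$ and the Borel--Cantelli lemma give $u(z)=z+o(|z|)$ almost
surely. So for $\vartheta\in C_c^\infty(\C)$ the functions
$\vartheta\circ u_t$ converge uniformly to $\vartheta$, and their
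supports eventually lie in any neighbourhood of the support of
$\vartheta$.

\smallskip
{\bf Step 1.} {\it Let $F\in W^{1,2}_{\rm loc}$ be a random real
continuous function with $dF\in\Hil$. Almost surely, every locally
uniform limit $\Psi$ of $F_t$ along a sequence $t\to\infty$ is given by}
\begin{equation}\label{limit}
\Psi(x+iy)=\langle dF\wedge d\eta\rangle\,x+\langle d\xi\wedge dF\rangle\,y.
\end{equation}
Indeed, integration by parts gives
$$\int\vartheta(u_t)\,dF_t\wedge d\eta_t
=-\int F_t\,\vartheta_x(u_t)\,d\xi_t\wedge d\eta_t.$$
By \eqref{ergodic} the left side tends to
$\langle dF\wedge d\eta\rangle\int\vartheta$. Also by \eqref{ergodic},
$d\xi_t\wedge d\eta_t$ is locally bounded in $L^1$. So on the right we
may replace $F_t$ by $\Psi\circ u_t$, with an error $o(1)$. The proper
map $u_t$ has degree one, whence
$$\int(\Psi\vartheta_x)(u_t)\,d\xi_t\wedge d\eta_t=\int\Psi\vartheta_x.$$
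(Both integral formulas extend to continuous $W^{1,2}_{\rm loc}$ maps by
mollification.) Thus $\Psi_x=\langle dF\wedge d\eta\rangle$ as a
distribution. The derivative $\Psi_y$ is found in the same way, and
$\Psi(0)=0$.

\smallskip
{\bf Step 2.} {\it If, in addition, $F$ satisfies the maximum and minimum
principles, then almost surely $F_t$ converges locally uniformly to the
function \eqref{limit}.}

Let $B$ be a closed disk of radius $\rho$. Choose $\vartheta$ equal to
$1$ on the concentric disk $2B$, supported in $4B$, and with
$|\nabla\vartheta|\le1/\rho$. Put
$g:=|dF|_\mu(|d\xi|_\mu+|d\eta|_\mu)$. For large $t$, Lemma~\ref{osc}
with $\chi=\vartheta\circ u_t$ gives
$$\osc_BF_t\le\frac1\rho\int_{5B}g(tz)\,dx\,dy,$$
and the right side tends to $25\pi\rho\,\langle g\rangle$. Since
$F_t(0)\to0$, the Arzel\`a--Ascoli theorem shows that every sequence
$t\to\infty$ has a subsequence along which $F_t$ converges locally
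uniformly. Step~1 identifies the limit.

\smallskip
{\bf Step 3.} {\it Construction of $\Phi$.} Let $\mathcal T$ be the space
of bounded stationary real $C^1$ functions $\psi$ with $d\psi\in\Hil$.
Let $\alpha$ be the orthogonal projection of $d\xi$ onto
$(d\mathcal T)^\perp$. It is a limit in $\Hil$ of forms $d(\xi-\psi_n)$.
A subsequence converges almost surely in $L^2_{\rm loc}$, so $\alpha$ is
closed.

Let $\varphi\in C_c^\infty(\C)$ and $N\ge1$. Let $Y$ be a bounded random
variable which vanishes unless $K\le N$ on the support of $\varphi$. Then
$\psi(\omega,z):=\sum_{v\in\Lambda}Y(\theta_v\omega)\varphi(z-v)$ belongs
to $\mathcal T$, and stationarity gives
$$0=\E\int_Qd\psi\wedge*\alpha=\E\Bigl(Y\int_\C d\varphi\wedge*\alpha\Bigr).$$
As $Y$ and $N$ are arbitrary, the last integral vanishes almost surely.
Letting $\varphi$ run through a countable dense set, we see that
$*\alpha$ is closed as well.

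Hence $\alpha+i*\alpha=d\Phi$ for some $\Phi\in W^{1,2}_{\rm loc}$, and
$\Phi$ solves the Beltrami equation. By the Sto\"\i low factorization
\cite[Section~5.5]{aim}, $\Phi$ is holomorphic on the Riemann surface
$(\C,\mu)$. So Step~2 applies to $\Re\Phi$ and $\Im\Phi$ and gives
\eqref{linear} with a deterministic $L$.

\smallskip
{\bf Step 4.} {\it $\Phi$ is a homeomorphism.} Step~1 for $F=\xi$ gives
$\langle d\xi\wedge d\eta\rangle=1$. For $F=\psi\in\mathcal T$ it gives
$\langle d\psi\wedge d\eta\rangle=\langle d\xi\wedge d\psi\rangle=0$.
By continuity on $\Hil$ and the definition of $\alpha$,
$$\langle\alpha\wedge d\eta\rangle=1,\qquad
\langle d\xi\wedge\alpha\rangle=0,\qquad
\langle d\xi\wedge*\alpha\rangle=\|\alpha\|^2.$$
Thus $\alpha\ne0$, and $\det L=\|\alpha\|^2>0$ by \eqref{limit}. Now
\eqref{linear} shows that the holomorphic map $\Phi:(\C,\mu)\to\C$ is
proper and of degree one. So it is bijective.
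\end{proof}

\begin{proof}[Proof of Theorem \ref{beltrami}]
If $\E\int_QK<\infty$, apply Lemma~\ref{chart} with $u(z)=z$.

Let $\mu$ have finite range. As in \cite{im,iofin}, we treat the places
of large dilatation as a sparse percolation. Call a closed tile $Q+v$
{\it bad} if the essential supremum of $K$ on it exceeds $K_0$. Its
probability $q$ of being bad tends to $0$ as $K_0\to\infty$. At most
$8^n$ chains of $n$ distinct tiles, each touching the next, start at a
given tile. There is an $M$ such that each chain contains at least $n/M$
tiles on which $\mu$ is independent. So some such chain is entirely bad
with probability at most $(8q^{1/M})^n$. Fix $K_0$ with
$8q^{1/M}\le\frac12$. Then the components of the union of the bad tiles
are bounded. The diameter $\Delta(v)$ of the component containing
$v\in\Lambda$, taken as $0$ if there is none, has an exponential tail.

Let $u(v)$ be the lexicographically first lattice point of this
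component, and $u(v):=v$ if there is none. Extend $u$ to each tile by
bilinear interpolation in lattice coordinates. Then $u$ is locally
Lipschitz, $u(z)-z$ is stationary, and $u$ is constant on every bad tile.
On $Q$, both $|u|$ and $|\nabla u|$ are at most $C(1+\max\Delta(v))$,
where $v$ runs through the vertices of $Q$. Since $K\le K_0$ almost
everywhere on $\{\nabla u\ne0\}$, Lemma~\ref{chart} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Identify each cell with $\overline\D$ by a rotation of the sphere. Map
each edge of the grid onto its side with constant speed, and extend this
map radially from the midpoint of each square. The result is bi-Lipschitz
on each square. It defines a locally quasiconformal homeomorphism
$H:\C\to X(a)$. Its coefficient $\mu$ is stationary, and on each square
it depends only on the four labels. In case (a), Theorem~\ref{beltrami}
applies.

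In case (b), let $u$ be the identity on the edges and harmonic with
respect to $\mu$ in each square. Then $u$ maps each square into itself.
Viewed on $\partial\D$, its boundary function $h$ is linear on each of
the four sides $e$, with an increment of modulus $1$. Integration by
parts gives
$$|\widehat h(n)|\le\frac C{|n|}\sum_e\min\Bigl(1,\frac1{|n|\,|e|}\Bigr)
\qquad(n\ne0),$$
and therefore
$$D_c(u)=2\pi\sum_n|n|\,|\widehat h(n)|^2
\le C\sum_e\Bigl(1+\log^+\frac1{|e|}\Bigr).$$
This has finite expectation, so Lemma~\ref{chart} applies.

In both cases we may take $f=p\circ H\circ\Phi^{-1}$ with $\Phi$ as in
\eqref{linear}. Count the squares of one colour whose $\Phi$-images meet
$\{|w|\le r\}$, or those whose images lie in this disk. Both numbers are
asymptotic to $2cr^2$, where $c=\pi/(4\det L)$. A value
$b\notin\widehat\R$ is taken exactly once in each square of one colour
and nowhere else. Hence $n(r,b)\sim2cr^2$ uniformly for such $b$. If
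$b\in\widehat\R$, then Rouch\'e's theorem gives
$n(r-1,b')\le n(r,b)\le n(r+1,b')$ for all $b'$ close enough to $b$, so
these values are covered too. Finally, by the Ahlfors--Shimizu formula,
$T(r,f)=\int_0^rA(t)\,dt/t+O(1)$, where $A(t)$ is the spherical mean of
$n(t,b)$. Thus $T(r,f)\sim cr^2$.
\end{proof}

\section{Proof of Proposition \ref{sharp} and Theorem \ref{cross}}

We first introduce coordinates for the labelings \eqref{family}. By {\it
line} $k$ we mean the vertical grid line with abscissa $k$. {\it Column}
$k$ lies between the lines $k$ and $k+1$. Let $k'$ be the odd and $k''$
the even one of these two numbers. On the cell with lower left vertex
$(k,j)$ write
\begin{equation}\label{coord}
p=\exp\bigl(\sigma+(-1)^k\pi it\bigr),\qquad\sigma\in\R,\quad j\le t\le j+1.
\end{equation}
The horizontal sides are given by $0\le\sigma\le\ell_{k',t}$ with $t=j$
or $t=j+1$. The side on line $k''$ consists of the two boundary rays
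$\sigma\le0$ and the point $p=0$. The side on line $k'$ consists of the
two boundary rays $\sigma\ge\ell_{k',t}$ and the point $p=\infty$.

\begin{proof}[Proof of Proposition \ref{sharp}]
By Corollary~\ref{grid}, $X(a)$ is almost surely a plane, with coordinate
$w$. The shift $j\mapsto j+2$ is a conformal automorphism without fixed
points, so we may assume that it is $w\mapsto w+2\pi i$. In the quotient
cylinder, column $k$ contains the annulus $0<\sigma<\ell_{k'}$. This has
modulus $\ell_{k'}$, if $\{1<|\zeta|<R\}$ is given modulus $\log R$. By
Gr\"otzsch's inequality, the ring between the lines $0$ and $\pm2n$ has
modulus at least
$$S_n^\pm:=\ell_{\pm1}+\ell_{\pm3}+\dots+\ell_{\pm(2n-1)}.$$
A ring of large modulus $S$ which separates $0$ from $\infty$ contains a
round annulus about $0$ of modulus at least $S-C$ (see \cite{teich}).
Applying this in the variable $e^w$, we get $|\Re w|\ge S_n^\pm-O(1)$
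beyond line $\pm2n$.

Let $\nu(r)$ be the number of columns which meet $\{|\Re w|\le r\}$.
Modulo the shift, each column consists of two cells. Hence
$n(r,b)\le(r+1)\nu(r)$ for $b\notin\widehat\R$. If $\E\ell_1=\infty$,
then $S_n^\pm/n\to\infty$ almost surely, so $\nu(r)=o(r)$. In the second
case let $\kappa<\beta<1$. The probabilities
$\Prob(S_n^\pm\le n^{1/\beta})\le(1-n^{-\kappa/\beta})^n$ are summable,
so $\nu(r)=O(r^\beta)$ almost surely. Both assertions follow from the
Ahlfors--Shimizu formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cross}]
Put $\lambda(x):=\min(1,x^+)$. Let $a_0$ be the labeling \eqref{family}
with
$$\ell_{k,j}=1+j^+\quad(k>0),\qquad\ell_{k,j}=1\quad(k<0).$$
This choice produces an exponential gluing along a ray, a classical
source of hyperbolic surfaces (compare \cite{gm}).

On the cell \eqref{coord}, let $\ell(t)$ interpolate linearly between
$\ell_{k',j}$ and $\ell_{k',j+1}$, and define
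$$\xi:=k''+(k'-k'')\,\lambda\Bigl(\frac\sigma{\ell(t)}\Bigr),\qquad
\eta:=j+\frac12+\Bigl(t-j-\frac12\Bigr)e^{-\dist(\sigma,[0,\ell(t)])}.$$
These functions agree across all sides. So $u:=\xi+i\eta$ is continuous
on $X(a_0)$. It maps each cell, side and corner into the corresponding
square, edge and vertex of the grid. Since $\ell\ge1$ and $|\ell'|\le1$,
\begin{equation}\label{energies}
D_c(\xi)\le\frac C{\ell_c},\qquad D_c(\eta)\le C\,\ell_c,
\end{equation}
where $\ell_c=1+j$ if $k,j\ge0$, and $\ell_c=1$ otherwise.

\smallskip
{\bf Step 1.} {\it $X(a_0)$ is hyperbolic.}

Let $A:[1,\infty)\to\R$ be linear on $[1,e-1]$, with $A(1)=0$ and
$A(e^r-1)=A(r)+1$ for $r\ge1$. The identity $A'(e^r-1)=e^{-r}A'(r)$,
valid almost everywhere, shows that $A'$ is bounded. Applied twice, it
then gives $0\le A'(r)\le C/(r\log r)$ for large $r$. Put
$$\rho(x+iy):=\begin{cases}\sqrt{x^2+\log^2(1+y)}&\text{if }x>0,\ y\ge0,\\
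\sqrt{x^2+y^2}&\text{otherwise.}\end{cases}$$
On $|z|>2$ the function $A\circ\rho$ is continuous, except for a jump of
size $1$ across the positive imaginary axis. Hence
$W:=\exp(2\pi i\,A\circ\rho\circ u)$ is continuous outside a compact
subset of $X(a_0)$. It has winding number $-1$ along the boundary of each
large square of the grid centred at $0$.

By \eqref{energies} we have $D_c(\rho\circ u)\le C/\ell_c$ on all distant
cells, and $\rho\circ u$ varies by at most $2$ in the interior of each.
Let $\rho_c$ be one of its values there. Then
$$D_c(W)\le\frac C{\ell_c\,\rho_c^2\log^2\rho_c}.$$
The sum over the distant cells outside the first quadrant converges,
since there $\rho_c=\sqrt{k^2+j^2}+O(1)$. In the first quadrant, group
the rows with $n\le\log(1+j)<n+1$. In each group $\sum_j1/(1+j)\le2$ and
$\rho_c=\sqrt{k^2+n^2}+O(1)$, so this sum converges too. Thus $W$ has
finite Dirichlet integral outside a compact set.

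If $X(a_0)$ were the plane, then $W$ would have non-zero winding number
on all large circles. Its Dirichlet integral would be at least
$\int^\infty2\pi\,dr/r=\infty$. So $X(a_0)$ is hyperbolic.

\smallskip
{\bf Step 2.} {\it The labeling $a_1$.}

Put $\tau:=\log\frac{1+p}{1-p}$ and $s_n:=4^{|n|+1}$ for $n\in\Z$. Let
$M_n$ be the automorphism of the upper half-plane which adds $s_n$ to
$\tau$; it fixes $\pm1$. Define $N_0:=\mathrm{id}$ and
$N_n=N_{n-1}\circ M_n$ for all $n\in\Z$. Set $a_1:=N_n\circ a_0$ on the
lines $2n$, $2n+1$ and $2n+2$. This is consistent, because all labels on
even lines are $\pm1$. Cyclic orders and cross ratios are unchanged.

By means of the $N_n$ we identify each cell of $X(a_1)$ with the
corresponding cell of $X(a_0)$, and we keep the functions $p$, $\tau$ and
$\eta$ on it. Only the gluing along the even lines has changed. Along
line $2n$ it is now given by
\begin{equation}\label{shear}
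\tau_{\rm left}=\tau_{\rm right}+s_n.
\end{equation}
In the coordinate $\tau$, each cell is a strip of width $\pi$. Its side
on the even line is $\Im\tau=0$, and there
$\eta=j+\frac12-\frac12(-1)^j\tanh\frac\tau2$. The other three sides lie
on $|\Im\tau|=\pi$. On the side on the odd line we have $|p|\ge e$, so
$|\Re\tau|<1$.

\smallskip
{\bf Step 3.} {\it $X(a_1)$ is parabolic.}

Put $\tilde\eta:=\eta$ in the odd columns. In column $2n$ put
$$\tilde\eta:=\eta-\frac{(-1)^j}2
\Bigl(\tanh\frac{\Re\tau+s_n}2-\tanh\frac{\Re\tau}2\Bigr)
\Bigl(1-\frac{|\Im\tau|}\pi\Bigr).$$
By \eqref{shear}, $\tilde\eta$ is continuous on $X(a_1)$. We have
$|\tilde\eta-\eta|\le1$, and $D_c(\tilde\eta-\eta)\le Cs_n$ in column
$2n$. Next define
$$g_n:=\lambda\Bigl(\frac{\Re\tau-1}{s_n-2}\Bigr)\ \text{in column }2n-1,
\qquad
g_n:=\lambda\Bigl(\frac{\Re\tau+s_n-1}{s_n-2}\Bigr)\ \text{in column }2n,$$
with $g_n:=0$ further left and $g_n:=1$ further right. This function is
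continuous, and $D_c(g_n)=\pi/(s_n-2)$ for the cells of these two
columns. For $n\ge1$ let
$$\chi_n:=g_{-n}\,(1-g_n)\,\lambda\Bigl(2-\frac{|\tilde\eta|}{s_n}\Bigr).$$
Its support meets at most $Cn$ columns and $Cs_n$ rows. On the cells
where $\chi_n$ does not vanish identically, \eqref{energies} gives
$D_c(\tilde\eta)\le Cs_n$. Therefore
$$D(\chi_n)\le Cs_n\cdot\frac1{s_n}+Cns_n\cdot\frac{s_n}{s_n^2}\le Cn.$$
Moreover $\chi_{n+1}=1$ on the support of $\chi_n$, so the forms
$d\chi_n$ are mutually orthogonal. With $h_N:=\sum_{n=1}^N1/n$, the
compactly supported functions $h_N^{-1}\sum_{n=1}^N\chi_n/n$ have
Dirichlet integral at most $C/h_N$, which tends to $0$. They all equal
$1$ on the cell $(0,0)$. On $\D$ this would contradict the Poincar\'e
inequality. Hence $X(a_1)$ is parabolic.
\end{proof}

\end{document}
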